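\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ric}{\mathrm{Ric}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Shortest Loops in Open Manifolds with Nonnegative Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a complete open manifold with nonnegative Ricci curvature. Wylie proved that, if the ray density of $M$ has small linear growth, then $\pi_1(M)$ is determined by the loops in a large ball and the homotopies in a slightly larger one. We give a short proof, with better constants. Its geometric part consists of minimizing the length of a loop minus a quadratic term and applying the second variation formula. It needs neither covering spaces nor the excess estimate. We also recover Wylie's results on asymptotically polar manifolds and on tangent cones at infinity.
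\end{abstract}

\section{Introduction}

A lower curvature bound restricts the topology of an open manifold, but the restriction depends greatly on which curvature is bounded.

For nonnegative sectional curvature, the Soul Theorem \cite{ChGr} places all of the topology in a compact set. For nonnegative Ricci curvature, Milnor \cite{Mil} conjectured that at least the fundamental group is finitely generated. Bru\`e, Naber, and Semola \cite{BNS} disproved this, and Wu and Yan \cite{WuYan} have recently given counterexamples in dimensions four and five. Finite generation does hold under extra assumptions at infinity. Sormani \cite{Sor} proved it for small linear diameter growth, and Xu, Wang, and Yang \cite{XWY} for small ray density. Wylie \cite{Wy} went further and located the relations as well as the generators, using the following groups.

\begin{dfn}
For $p\in M$ and $0<r<R$, the geometric semi-local fundamental group $G(p,r,R)$ is the image of $\pi_1(\overline{B_p(r)},p)$ in $\pi_1(B_p(R),p)$. We write $\pi_1(M)\cong G(p,r,R)$ when the map $G(p,r,R)\to\pi_1(M,p)$ induced by inclusion is an isomorphism.
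\end{dfn}

Throughout, $M^n$ is a connected, complete, noncompact Riemannian manifold with $\Ric\geq 0$ and $n\geq 2$. Its ray density at $p$ is
\[ D_p(r)=\sup_{x\in\partial B_p(r)}\ \inf_{\sigma}\ d(x,\sigma(r)), \]
where $\sigma$ ranges over the unit speed rays from $p$. The main theorem of \cite{Wy} is the following.

\begin{thm}[Wylie]\label{Wylie}
Put $S_n=\frac{1}{4(n-1)}\left(\frac{n-2}{n-1}\right)^{n-1}$. There are numbers $g_n(s)$, defined for $0<s\leq 2S_n$ and tending to $1$ as $s\to0$, with this property: if $\limsup_{r\to\infty}D_p(r)/r<s$, then $\pi_1(M)\cong G(p,r,g_n(s)r)$ for all sufficiently large $r$.
\end{thm}

We prove a stronger statement. In place of the ray density we use
\[ E_p(r)=\sup_{x\in\partial B_p(r)} d\big(x,\partial B_p(2r)\big)-r. \]
A bound on this quantity, imposed on the universal cover, also appears in the work of Huang \cite{Hu}.

\begin{thm}\label{Main}
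Suppose that
\[ \limsup_{r\to\infty}\frac{E_p(r)}{r}<s\leq\frac{1}{4n-3}. \]
Then there is an $r_0$ such that $\pi_1(M)\cong G(p,r,R)$ whenever $r>r_0$ and $R\geq(1+s)r$.
\end{thm}

Since $E_p\leq D_p$ and $2S_n<1/(4n-3)$, this gives Theorem \ref{Wylie} with $g_n(s)=1+s$. The function constructed in \cite{Wy} exceeds $1+2s$. Two further results of \cite{Wy} follow as well; the terms in them are recalled in Section 5.

\begin{cor}\label{Polar}
If $M$ is asymptotically polar, $p\in M$, and $\varepsilon>0$, then $\pi_1(M)\cong G(p,r,(1+\varepsilon)r)$ for all sufficiently large $r$.
\end{cor}

\begin{cor}\label{Cone}
Under the hypothesis of Theorem \ref{Main}, every tangent cone at infinity of $M$ is its own universal cover.
\end{cor}

The proofs in \cite{Sor} and \cite{XWY} lift a loop to the universal cover and apply the excess estimate of Abresch and Gromoll \cite{AbGr}. The later versions that we know of follow the same plan; see \cite{KL}, \cite{Qi}, and the survey \cite{Pan}. For Theorem \ref{Wylie} the relevant cover is that of an open ball, which is incomplete. The proof in \cite{Wy} therefore has to show that short deck transformations are finite in number, produce minimal geodesics in this cover, build a set of halfway generators, and localize the proof of the excess estimate.

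We replace these steps by one variational problem in $M$ itself. We minimize the length of a loop minus a quadratic reward for passing near a given point. At the minimum three geodesics meet, and their second variations give a contradiction. This is the proof of Lemma \ref{Cut}, and it is the new part of the paper.

The other ideas are borrowed. Looking at the shortest loop outside a subgroup goes back to Gromov \cite{Gr1}, and the observation about its midpoint is the heart of Sormani's Halfway Lemma \cite{Sor}. The use of smooth upper barriers is due to Calabi \cite{Ca}, and our quadratic term plays the role of the comparison function in \cite{AbGr}. The passage from generators to relations is a condensed form of Wylie's argument. As in \cite{Wy}, it uses the theorem of Milnor and Gromov (Theorem \ref{MG}), which is the only result beyond textbook material needed for Theorem \ref{Main}.

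Section 2 collects three elementary facts about loops, and Section 3 proves the Cut Lemma. Theorems \ref{Wylie} and \ref{Main} are proved in Section 4, and the two corollaries in Section 5.

\section{Short loops and $G(p,r,R)$}

This section makes no use of curvature. Loops and their homotopies are based at $p$. A loop $\gamma$ of finite length $L(\gamma)$ is parametrized on $[0,1]$ with constant speed. Note that it stays in $\overline{B_p(L(\gamma)/2)}$. Given a subgroup $H$ of $\pi_1(B_p(R),p)$, we say that a loop in $B_p(R)$ is \emph{outside $H$} if its class does not belong to $H$.

\begin{lemma}\label{Loops}
Let $0<r<R$, and take homotopy classes in $B_p(R)$.
\begin{enumerate}
\item[(a)] Any sequence of loops of length at most $2r$ has a subsequence $\gamma_i$ converging uniformly to a loop $\gamma$, with $[\gamma_i]=[\gamma]$ for all $i$ and $L(\gamma)\leq\liminf L(\gamma_i)$. In particular, such loops represent only finitely many classes.
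\item[(b)] If $r<r'<R$, then each element of $G(p,r,R)$ is a product of classes of loops of length at most $2r'$.
\item[(c)] If a shortest loop outside a subgroup $H$ has length $2a$, then its midpoint lies on $\partial B_p(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The loops lie in the compact set $\overline{B_p(r)}$, so the Arzel\`a--Ascoli theorem applies. Length is lower semicontinuous. For large $i$, the short geodesics from $\gamma_i(t)$ to $\gamma(t)$ form a homotopy in $B_p(R)$.

(b) Cut a loop in $\overline{B_p(r)}$ into arcs so small that each is homotopic in $B_p(R)$, with fixed endpoints, to a geodesic of length less than $r'-r$. Then join the division points to $p$ by minimal geodesics.

(c) The midpoint $m$ has $d(p,m)\leq a$. If $d(p,m)<a$, a minimal geodesic from $p$ to $m$ splits the loop into a product of two shorter loops. Their classes lie in $H$, and hence so does their product, a contradiction.
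\end{proof}

\section{The Cut Lemma}

Here we show that a shortest loop outside a subgroup keeps a definite distance from a larger sphere. Curvature enters through the following classical computation, familiar from Myers' theorem. The geodesic in it need not be minimal.

\begin{lemma}\label{Second}
Let $c:[0,1]\to M$ be a nonconstant geodesic ending at $z$. There are paths $c_w$ from $c(0)$ to $w$, depending smoothly on $w$ near $z$, such that $c_z=c$ and the smooth function $\lambda(w)=L(c_w)$ satisfies
\[ |\nabla\lambda(z)|=1,\qquad \Delta\lambda(z)\leq\frac{n-1}{L(c)}. \]
\end{lemma}

\begin{proof}
For $w=\exp_z v$, let $V$ be the parallel field along $c$ with $V(1)=v$, and put $c_w(t)=\exp_{c(t)}(tV(t))$. The first variation formula gives $\nabla\lambda(z)=c'(1)/L(c)$. The transversal curves $\tau\mapsto\exp_{c(t)}(\tau tV(t))$ are geodesics, so the second variation formula has no boundary term. Sum it over an orthonormal basis of vectors $v$, one of which is tangent to $c$ and contributes zero. The result is
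\[ \Delta\lambda(z)=\frac{1}{L(c)}\int_0^1\big(n-1-t^2\,\Ric(c',c')\big)\,dt\leq\frac{n-1}{L(c)}. \qedhere \]
\end{proof}

\begin{lemma}[Cut Lemma]\label{Cut}
Let $0<s\leq 1/(4n-3)$ and let $H$ be a subgroup of $\pi_1(B_p(R),p)$. Suppose that $\gamma_0$ is a shortest loop outside $H$, that $L(\gamma_0)=2a$, and that $(1+s)a<R$. Then
\[ d(x,y)\geq(1+s)a \]
for every point $x$ of $\gamma_0$ and every $y\in\partial B_p(2a)$.
\end{lemma}

\begin{proof}
Rescale so that $a=1$, and suppose that $d(x,y)<1+s$. Put
\[ h(z)=\max\{0,\ 1+s-d(z,y)\}, \]
so that $h(x)>0$. Call a pair $(\gamma,z)$ admissible if $\gamma$ is a loop outside $H$ of length at most $2+2s$ and $z$ is a point of $\gamma$. For such a pair $d(p,z)\leq 1+s$, while $d(p,y)=2$. Hence
\begin{equation}\label{bounds}
L(\gamma)\geq 2,\qquad d(z,y)\geq 1-s,\qquad h(z)\leq 2s.
\end{equation}
By Lemma \ref{Loops}(a), the function
\[ \Phi(\gamma,z)=L(\gamma)-\frac{h(z)^2}{2s} \]
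attains its minimum over admissible pairs. Let $(\gamma,z)$ be a minimizer. We have $\Phi(\gamma,z)\leq\Phi(\gamma_0,x)<2$, so (\ref{bounds}) gives
\begin{equation}\label{interior}
h(z)>0,\qquad L(\gamma)<2+2s.
\end{equation}
The first of these inequalities implies $d(p,z)\geq 2-d(z,y)>1-s$.

Write $\gamma=c_1*c_2^{-1}$, where $c_1$ and $c_2$ run from $p$ to $z$. Both are geodesics, since otherwise a local shortening would decrease $\Phi$ without changing $z$ or $[\gamma]$. Both have length greater than $1-s$. Let $c_3$ be a minimal geodesic from $y$ to $z$; it has length at least $1-s$. Apply Lemma \ref{Second} to each $c_i$, obtaining paths $c_{i,w}$ of length $\lambda_i(w)$, and set
\[ f=\lambda_1+\lambda_2-\frac{(1+s-\lambda_3)^2}{2s}. \]

For $w$ near $z$, the loop $\gamma_w=c_{1,w}*c_{2,w}^{-1}$ is homotopic to $\gamma$ in $B_p(R)$, and $(\gamma_w,w)$ is admissible by (\ref{interior}). Moreover $\lambda_3(w)\geq d(w,y)$, so $h(w)\geq 1+s-\lambda_3(w)>0$, with equality in the first inequality at $w=z$. Therefore
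\[ f(w)\geq\Phi(\gamma_w,w)\geq\Phi(\gamma,z)=f(z). \]
So $f$ has a local minimum at $z$. There, by Lemma \ref{Second} and the bounds $0<h(z)/s\leq 2$,
\[ 0\leq\Delta f=\Delta\lambda_1+\Delta\lambda_2+\frac{h(z)}{s}\,\Delta\lambda_3-\frac{|\nabla\lambda_3|^2}{s}<\frac{4(n-1)}{1-s}-\frac1s. \]
This says that $s>1/(4n-3)$, a contradiction.
\end{proof}

\section{Ray density and $G(p,r,R)$}

The Cut Lemma will control the generators of $G(p,r,R)$. For the relations we need the following theorem.

\begin{thm}[Milnor \cite{Mil}, Gromov \cite{Gr2}]\label{MG}
In the fundamental group of a complete manifold with $\Ric\geq0$, each finitely generated subgroup contains a nilpotent subgroup of finite index.
\end{thm}

Recall that a finitely generated group with a nilpotent subgroup of finite index is finitely presented, and so has a finite presentation on any finite generating set.

\begin{proof}[Proof of Theorem \ref{Main}]
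Choose $t\in(0,s)$ and $\ell>0$ such that $E_p(a)<ta$ for all $a>\ell$. For $R>\ell$, let $H_R$ be the subgroup of $\pi_1(B_p(R),p)$ generated by the loops of length at most $2\ell$. We claim that
\begin{equation}\label{generators}
G(p,r,R)=H_R\qquad\text{whenever } r>\ell \text{ and } R\geq(1+s)r.
\end{equation}
Clearly $H_R\subset G(p,r,R)$. Suppose the inclusion is strict, and pick $r'>r$ with $(1+t)r'<R$. By Lemma \ref{Loops}(b), some loop of length at most $2r'$ is outside $H_R$. By Lemma \ref{Loops}(a) there is a shortest loop outside $H_R$, and its length $2a$ satisfies $\ell<a\leq r'$. Its midpoint lies on $\partial B_p(a)$ by Lemma \ref{Loops}(c). The Cut Lemma, with $t$ in place of $s$, now gives $E_p(a)\geq ta$. This contradiction proves (\ref{generators}).

By Lemma \ref{Loops}(a), finitely many loops $\gamma_1,\dots,\gamma_k$ of length at most $2\ell$ represent all the classes of such loops in $B_p(2\ell)$. They generate $H_R$ for every $R\geq2\ell$. Every loop in $M$ lies in some ball, so by (\ref{generators}) they also generate $\pi_1(M,p)$. By Theorem \ref{MG} there is a finite presentation
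\[ \pi_1(M,p)=\langle\gamma_1,\dots,\gamma_k\mid w_1,\dots,w_m\rangle. \]
Choose a nullhomotopy of each of the loops $w_1,\dots,w_m$, and take $r_0\geq 2\ell$ so large that $B_p(r_0)$ contains them all. For $R>r_0$, the generators $\gamma_i$ of $H_R$ satisfy all the relations $w_j$. Hence $[\gamma_i]\mapsto[\gamma_i]$ defines a homomorphism $\pi_1(M,p)\to H_R$, and it is inverse to the natural map. Together with (\ref{generators}), this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Wylie}]
For $x\in\partial B_p(r)$ and any ray $\sigma$ from $p$,
\[ d\big(x,\partial B_p(2r)\big)\leq d(x,\sigma(2r))\leq d(x,\sigma(r))+r. \]
Thus $E_p(r)\leq D_p(r)$. Also,
\[ 2S_n=\frac{1}{2(n-1)}\Big(1-\frac1{n-1}\Big)^{n-1}<\frac{1}{2e(n-1)}<\frac{1}{5(n-1)}\leq\frac1{4n-3}. \]
So Theorem \ref{Main} applies, and we may take $g_n(s)=1+s$.
\end{proof}

\section{Tangent cones at infinity and $G(p,r,R)$}

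It remains to prove the two corollaries. We first recall the terms they use.

\begin{dfn}
A tangent cone at infinity of a length space $X$ is a pointed Gromov--Hausdorff limit $(Y,y_0)$ of $(X,d/r_i,p)$ for some $r_i\to\infty$. It does not depend on $p$. We call $M$ asymptotically polar if, in each of its tangent cones at infinity, every point lies on a ray from $y_0$. A space is its own universal cover if each of its connected covers has a single sheet.
\end{dfn}

By Gromov's compactness theorem \cite{GrB}, every sequence $r_i\to\infty$ has a subsequence along which $(M,d/r_i,p)$ converges, and the limit is a length space whose closed balls are compact.

\begin{proof}[Proof of Corollary \ref{Polar}]
By Theorem \ref{Main} with $s=\min\{\varepsilon,1/(4n-3)\}$, it is enough to show that $E_p(r)/r\to0$. Take any $r_i\to\infty$ and $x_i\in\partial B_p(r_i)$. After passing to a subsequence, $(M,d/r_i,p)$ converges to some $(Y,y_0)$, and $x_i$ converges to $\sigma(1)$ for a ray $\sigma$ from $y_0$. Choose $y_i\in M$ converging to $\sigma(3)$. Then
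\[ d(p,y_i)=(3+o(1))r_i,\qquad d(x_i,y_i)=(2+o(1))r_i. \]
A minimal geodesic from $x_i$ to $y_i$ crosses $\partial B_p(2r_i)$ at distance at least $(1+o(1))r_i$ from $y_i$. The crossing point is therefore within $(1+o(1))r_i$ of $x_i$, as required.
\end{proof}

For Corollary \ref{Cone} we transfer loops to the limit space by subdividing them. This is the method of Sormani and Wei \cite{SW}, whose result is applied at this point in \cite{Wy}. We give the argument directly.

\begin{lemma}\label{Shadow}
Let $X$ be a length space, $k>1$, and $\ell>0$. Suppose that, for all large $r$, each element of $G(p,r,kr)$ is represented by a loop in $\overline{B_p(\ell)}$. If $(Y,y_0)$ is a tangent cone at infinity of $X$ whose closed balls are compact, then $Y$ is its own universal cover.
\end{lemma}

\begin{proof}
Fix a connected cover of $Y$. Loops at $y_0$ permute the fiber over $y_0$ transitively, so it suffices to show that any such loop $c$ acts trivially. Choose $r$ so that $c$ lies in $B_{y_0}(r-1)$. By compactness, there is $\delta\in(0,1/10)$ such that all balls of radius $10\delta$ centered in $\overline{B_{y_0}(kr+1)}$ are evenly covered.

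Let $(X,d/r_i,p)$ converge to $(Y,y_0)$. Fix a large $i$, measure distances in $X$ by $d/r_i$, and put $B=B_p(kr)$. We may assume that $\ell/r_i<\delta$. We may also assume that there is a map $F:B\to Y$, with $F(p)=y_0$, which changes distances by less than $\delta$ and whose image comes within $\delta$ of each point of $c$. Call a subset of $B$ small if its diameter is less than $4\delta$.

Given a loop $\gamma$ in $B$, cut it into small arcs, and join the images under $F$ of consecutive division points by minimal geodesics. Let $\mu(\gamma)$ be the permutation of the fiber induced by the resulting loop. If the vertices of a polygon with minimal sides are images of points of one small set, the polygon lies in an evenly covered ball, so all its lifts are closed. It follows that $\mu(\gamma)$ is independent of the choices made, by passing to a common refinement. It also follows that $\mu(\gamma)$ is invariant under homotopies in $B$, by cutting a homotopy into squares with small images. By hypothesis, each loop $\gamma$ in $\overline{B_p(r)}$ is homotopic in $B$ to a loop with small image. Hence $\mu(\gamma)$ is the identity for all such $\gamma$.

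Now cut $c$ at points $c(t_0),\dots,c(t_N)$ into arcs of diameter less than $\delta$. Choose $x_j\in B$ with $d(F(x_j),c(t_j))<\delta$ and $x_0=x_N=p$. Consecutive points $x_j$ are less than $4\delta$ apart, and all lie in $B_p(r-1+2\delta)$. Joining them by paths shorter than $4\delta$ gives a loop $\gamma$ in $\overline{B_p(r)}$. The polygon through the points $F(x_j)$ differs from $c$ by quadrilaterals lying in the evenly covered balls $B_{c(t_j)}(10\delta)$. So $c$ induces the permutation $\mu(\gamma)$, which is the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cone}]
By (\ref{generators}), Lemma \ref{Shadow} applies to $M$ with $k=1+s$.
\end{proof}

\noindent Keywords: Ricci curvature, semi-local fundamental group, ray density, second variation

\noindent 2020 Mathematics Subject Classification: 53C20, 53C22

\end{document}
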